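\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{;}{a}{}{,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\title{On the number of moments needed to divide\\ a random object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A manager assigns incoming jobs to $n$ workers and owes each of them a fair share on average. She does not know the distribution of the jobs. Her books show the mean value of a job to each worker, and $K$ further averages that she was free to design. Bogomolnaia, Moulin, and Sandomirskiy proved that with the means alone she loses a factor of order $\sqrt n$ in efficiency if jobs are goods, and of order $n$ if they are bads. What do the other $K$ numbers buy?

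We answer this question for every $K\geq n$, up to powers of $\log n$. The least possible loss is $1+\sqrt n/\log K$ for a good, $1+n/\log^2K$ for a bad, and $1+(n/\log^2K)^{1/3}$ if the objective is Nash welfare. Hence no polynomial collection of moments, however designed, does much better than the Top-Heavy and Bottom-Heavy rules. About $2^{\sqrt n}$ moments are necessary for a bounded loss and sufficient for a vanishing one. If the manager can redesign her books a few times, her position improves sharply for a good and hardly at all for a bad.
\end{abstract}

\section{Introduction}

A random object need only be divided fairly on average, which leaves room for gains in efficiency. How much of this room a manager can use depends on what she knows about the distribution of utilities, the \emph{prior}. \citet{BMS}, henceforth BMS, solve the case where she knows only each agent's mean utility.

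There is much else that she could record: correlations, frequencies of events, or the average payoffs of trial policies. Each of these is obtained from expectations of functions of the utility profile. We call such expectations \emph{moments}, and determine what can be achieved with the best choice of $K$ of them. A small example shows where the difficulty lies.

\begin{example}\label{ex}
A firm has four repairmen. Every job costs the generalist $a$ two hours. Each of the specialists $b,c,d$ either finds the job easy, at no cost, or needs three hours. Table~\ref{tab:ex} describes two priors, both symmetric in the specialists.

\begin{table}[h!]
\centering
\caption{Two priors}\label{tab:ex}
\begin{tabular}{c|cccc}
specialists who find the job easy & $0$ & $1$ & $2$ & $3$\\ \hline
prior I & $2/9$ & $2/3$ & $0$ & $1/9$\\
prior II & $1/3$ & $1/3$ & $1/3$ & $0$\\ \hline
\end{tabular}
\end{table}

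Everyone's mean cost is $2$, so Fair Share caps his expected load at $1/2$. Only the jobs that no specialist finds easy matter. Under prior I the generalist can take them all, and the social cost is $4/9$. Under prior II he can take at most three quarters of them.

Every pair of agents has the same joint distribution of costs under both priors. A manager who knows only these distributions must respect the limit of three quarters. Under prior I she therefore pays at least $1/2$, or $112.5\%$ of the optimum.

Here one more moment would settle the matter. In general, however, the manager needs the probability that a job suits nobody \emph{with spare capacity}. Which agents have spare capacity depends on the prior, and there are $2^n$ candidate groups.
\end{example}

\subsection{Overview of results and organization of the paper}

As in BMS, we compare a fair rule with the best fair allocation for the true prior. The worst ratio between the two is the \emph{Competitive Ratio}. For a good we also consider Nash welfare, the objective that leads to competitive division. Table~\ref{tab:main} summarizes our main result, Theorem~\ref{th:main}.

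\begin{table}[h!]
\centering
\caption{Optimal Competitive Ratio with $K\geq n$ moments, up to powers of $\log n$}\label{tab:main}
\begin{tabular}{l|c}
problem & ratio\\ \hline
a good, social welfare under Fair Share & $1+(n/\log^2K)^{1/2}$\\
a bad, social cost under Fair Share & $1+n/\log^2K$\\
a good, Nash welfare & $1+(n/\log^2K)^{1/3}$\\ \hline
\end{tabular}
\end{table}

The Top-Heavy and Bottom-Heavy rules of BMS use only the means and have ratios of order $\sqrt n$ and $n$. By our lower bounds, they are within factors $O(\log n)$ and $O(\log^2n)$ of \emph{every} fair rule that uses polynomially many moments. In the other direction, $2^{O(\sqrt n\log^3n)}$ moments bring all three ratios down to $1+1/n$, with exact fairness. This is far fewer than the $2^n$ groups of Example~\ref{ex}.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:goods} and~\ref{sec:bads} construct the rules, and Section~\ref{sec:worst} proves that they are nearly optimal. In Section~\ref{sec:rounds} the moments are chosen in $r$ successive rounds. For fixed $r$ and polynomially many moments, the ratio for a good falls to at most $n^{1/(2r)+o(1)}$, while that for a bad remains $n^{1-o(1)}$. Two longer proofs are in the appendices.

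\subsection{Modeling choices}

\paragraph{Information.} The functions to be averaged are chosen deterministically, and their expectations are learned exactly. The lower bounds therefore owe nothing to estimation error. They do not concern a manager who keeps a sample of raw observations.

\paragraph{Fairness.} Fair Share must hold exactly, at every prior. We do not impose it when the objective is Nash welfare, so the third lower bound applies to all rules, fair or not. Symmetry is not required.

\paragraph{Computation and incentives.} We count moments, not arithmetic operations, and we take the realized utilities to be observable.

\subsection{More relevant literature}

Decisions based on moments are a classical subject of robust optimization \citep{Scarf}. Recent work finds limits to power moments in prophet inequalities \citep{Correa}, in pricing and inventory problems \citep{Cristi}, and in binary search \citep{Megow}. The last paper is the closest in spirit, since it also counts arbitrary linear measurements. In these problems the obstacle is the shape of a one-dimensional distribution. Here it is the dependence across agents.

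Our tools come from complexity theory. The threshold $\sqrt n$, and the use of Chebyshev polynomials to estimate the probability of a union, go back to \citet{LN}; see also \citet{NS}. Lemma~\ref{lm:lists} is a polynomial analog of quantum search \citep{DH,BCW}. Step~1 of Appendix~\ref{app:hide} matches moments by a small correction, a standard duality argument also used by \citet{Megow}. Step~2 adapts the pattern matrix method of \citet{Sherstov}. What we add is the link from these tools to exact fairness and tight welfare bounds, and an encoding that can be iterated against exact adaptive queries.

The single-minded agents of Section~\ref{sec:worst} follow the examples of \citet{CKKK} and BMS. \citet{DNO} study the trade-off between rounds and efficiency in a communication model, and \citet{AMZ} allocate by repeatedly adjusting to observed loads. Section~\ref{sec:rounds} draws on both ideas.

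\section{The model}\label{sec:model}

Let $N=\{1,\dots,n\}$, $n\geq2$, and let $\Delta(N)$ be the simplex of lotteries over $N$.

\begin{definition}
A \emph{prior} is the distribution of a random profile $X\in\R_+^N$ of (dis)utilities, normalized so that $\E X_i=1$ for all $i$. An \emph{allocation} is a Borel map $\varphi:\R_+^N\to\Delta(N)$. We write
\[
u_i(\varphi)=\E\big(\varphi_i(X)X_i\big),\qquad S(\varphi)=\sum_iu_i(\varphi).
\]
The allocation is \emph{fair} if it guarantees Fair Share: $u_i(\varphi)\geq1/n$ for all $i$ in the case of a good, and $u_i(\varphi)\leq1/n$ in the case of a bad. By $S^*$ we denote the supremum (for a bad, the infimum) of $S$ over fair allocations. The \emph{Nash welfare} of $\varphi$ is $(\prod_iu_i(\varphi))^{1/n}$.
\end{definition}

\begin{definition}
A \emph{moment} is a number $\E f(X)$, where $f$ is a Borel function of at most linear growth.\footnote{This only ensures integrability. The priors in our lower bounds have finite support, so these bounds also apply to functions of any growth.} An \emph{$(r,K)$-rule} asks for $K$ moments in each of $r$ rounds, choosing them in view of the earlier answers, and then selects an allocation. It is fair if the selected allocation is fair at every prior.
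\end{definition}

The almost prior-independent rules of BMS correspond to $K=0$.

\begin{definition}
The \emph{Competitive Ratio} of a fair rule is the supremum over priors of $S^*/S(\varphi)$ for a good, and of $S(\varphi)/S^*$ for a bad, where $\varphi$ is the selected allocation and $0/0=1$. Its infimum over fair $(r,K)$-rules is $CR^{good}_n(r,K)$, respectively $CR^{bad}_n(r,K)$. We define $CR^{Nash}_n(r,K)$ for a good in the same way, with Nash welfare in place of $S$ and no fairness constraint. We omit $r$ when $r=1$.
\end{definition}

\textit{Notation.} We write $x_N=\sum_ix_i$, $\overline x=x_N/n$, and $t_+=\max\{t,0\}$. Logarithms are to base $2$. The letters $c,C$ denote positive absolute constants, which may vary between statements. A \emph{partial allocation} is a Borel map $z\geq0$ with $z_N\leq1$. Its \emph{completion} is the allocation $\widehat z_i=z_i+(1-z_N)/n$.

\subsection{Menus and priority lists}

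A \emph{menu} is a finite set of allocations whose utility vectors the manager can compute from her moments. A \emph{mixture} is a convex combination of them. We now build a rich menu from few moments.

Put $Q=16n^4$ and $y_i(x)=\lfloor Qx_i/x_N\rfloor$, with $y_i(0)=0$. Let $\rho_i(x)$ be the rank of $x_i$ in decreasing order, ties being broken by index. The triple $(i,y_i(x),\rho_i(x))$ is the \emph{tag} of agent $i$, and we say that it is \emph{present} at $x$. There are $n^2(Q+1)$ possible tags.

A \emph{priority list} $L$ is a sequence of distinct tags. Its \emph{width} is the largest number of its tags that can be present together. The allocation $\varphi^L$ gives the object to the holder of the first present tag on the list, and splits it equally if there is none.

\begin{lemma}\label{lm:lists}
For $1\leq m\leq n$ there is a collection of at most $2^{C\sqrt m\log^3n}$ moments with the following property. For each list $L$ of width at most $2m$ there is an allocation $\widetilde\varphi^L\geq(1-1/Q)\varphi^L$ such that these moments determine all the numbers $\E(\widetilde\varphi^L_i(X)X_j)$.
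\end{lemma}

\begin{proof}
Binary search computes $\varphi^L(x)$ with at most $q=O(\log n)$ questions of the form ``is one of the first $t$ tags present?'' For such a question, let $s\in\{0,\dots,2m\}$ be the number of these tags that are present. Answer ``no'' with probability
\[
p(s)=T_k\Big(1+\frac{1-s}{2m}\Big)^2\Big/\,T_k\Big(1+\frac1{2m}\Big)^2,
\]
where $T_k$ is the Chebyshev polynomial of degree $k$. We have $p(0)=1$. Recall that $|T_k|\leq1$ on $[-1,1]$, and that $T_k(1+a)\geq\frac12(1+\sqrt a)^k$ for $a\geq0$. So for some $k=O(\sqrt m\log n)$ we have $p(s)\leq1/(qQ)$ whenever $1\leq s\leq2m$.

Let $\widetilde\varphi^L(x)$ be the expected outcome of this randomized search. It errs with probability at most $1/Q$. Each $s$ is a sum of indicators of tags, so $\widetilde\varphi_i^L$ is a polynomial of degree at most $2kq$ in these indicators. Take as moments the expectations of $X_j$ times each monomial of degree at most $2kq$.
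\end{proof}

We will use lists to select an agent with the largest or smallest $\beta_ix_i$, where $0\leq\beta_i\leq B$, by sorting tags according to $\beta_iy_i$. Rounding changes each $\beta_ix_i$ by at most $Bx_N/Q$, always downward, and $\E X_N=n$. Passing from $\varphi^L$ to $\widetilde\varphi^L$ changes each $u_i$ by at most $1/Q$. The combined error in $\sum_i\beta_iu_i$ is thus at most
\begin{equation}\label{eq:err}
B\eta,\qquad\text{where }\eta=2n/Q=1/(8n^3).
\end{equation}

\begin{definition}
The menu $\M_m$ consists of
\begin{itemize}
\item the $n$ \emph{dictatorships}, each of which always serves one fixed agent;
\item the \emph{threshold allocations}: for each integer $j$ with $1\leq2^j\leq n$, serve the agent of rank $1$ if $\max_ix_i\geq2^j\overline x$, and split equally otherwise;
\item the completion of $z^0$, where $z^0_i(x)=\frac1n1_{\{x_i>\overline x\}}$;
\item the allocation that serves the agent of rank $n$;
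\item all $\widetilde\varphi^L$ with $L$ of width at most $2m$.
\end{itemize}
\end{definition}

All the numbers $\E(\varphi_i(X)X_j)$, $\varphi\in\M_m$, are determined by $2^{C\sqrt m\log^3n}$ moments. Equal Split is a mixture of dictatorships, so a fair mixture always exists.

\section{Goods: Rules built from a menu}\label{sec:goods}

\subsection{Social welfare and gains from trade}

Call a partial allocation $z$ \emph{capped} if $u_i(z)\leq1/n$ for all $i$. Its \emph{gain} is
\[
G(z)=\E\sum_iz_i(X)(X_i-\overline X).
\]
Let $G^*$ be the supremum of $G$ over capped $z$. The gain measures the resources saved by serving agents when they value the object more than the average agent does. These savings are all that is available to raise welfare above $1$.

\begin{lemma}\label{lm:dual}
Fix a prior and a menu $\M$ containing the dictatorships and the threshold allocations. Let $1+\Delta$ be the social welfare of its best fair mixture. There is $\beta\in[1,\infty)^N$, with average $b$, such that:
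\begin{enumerate}
\item[i)] $\sum_i\beta_i(u_i(\varphi)-1/n)\leq\Delta$ for all $\varphi\in\M$, and $\beta_i\leq b+\Delta$ for all $i$.
\item[ii)] For every partial allocation $z$,
\[
G_\beta(z):=\E\sum_iz_i(X)(\beta_iX_i-b\overline X)\leq\Delta+\sum_i\beta_i\big(u_i(\widehat z)-1/n\big).
\]
If $z$ is capped, then $bG(z)\leq G_\beta(z)+\Delta$. If also $\widehat z\in\M$, then $bG(z)\leq3\Delta$.
\item[iii)] $S^*\leq1+2\Delta+\min\{2b,n\}\,G^*$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of statement i)]
Let $\beta_i-1$ be the Lagrange multiplier of agent $i$'s Fair Share constraint in the linear program for the best mixture. The first inequality is strong duality. The second is the first applied to a dictatorship.

\smallskip\noindent\textit{Proof of statement ii).} We have
\[
\sum_i\beta_i\big(u_i(\widehat z)-1/n\big)=\sum_i\beta_iu_i(z)-\E\Big(z_N(X)\,\frac1n\sum_i\beta_iX_i\Big)\geq G_\beta(z)-\Delta,
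\]
because $\beta_i\leq b+\Delta$. If $z$ is capped, then
\[
bG(z)-G_\beta(z)=\sum_i(b-\beta_i)u_i(z)\leq\frac1n\sum_i(b-\beta_i)_+=\frac1n\sum_i(\beta_i-b)_+\leq\Delta.
\]
The last claim now follows from i).

\smallskip\noindent\textit{Proof of statement iii).} First, $\E(\max_iX_i-2b\overline X)_+\leq2\Delta$. To see this, take $j$ with $b\leq2^j<2b$. If $2^j>n$ the left side is zero. Otherwise apply i) and ii) to the $j$th threshold allocation and use $\beta_i\geq1$.

Given a fair $\varphi$, put $z_i=\varphi_i/(nu_i(\varphi))$. Then $u_i(z)=1/n$, so $\E((1-z_N(X))\overline X)=G(z)\leq G^*$. Moreover,
\[
S(\varphi)-1\leq\E\big((1-z_N(X))\max_iX_i\big).
\]
Bound $\max_iX_i$ either by $n\overline X$ or by $2b\overline X+(\max_iX_i-2b\overline X)_+$.
\end{proof}

\subsection{The best fair mixture for a good}

\begin{proposition}\label{pr:good}
The best fair mixture of $\M_m$ has Competitive Ratio at most $24\sqrt{n/m}$. For $m=n$ its ratio is at most $1+1/n$.
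\end{proposition}

\begin{proof}
Apply Lemma~\ref{lm:dual}. Since $z^0$ is capped, $bG(z^0)\leq3\Delta$. Thus
\[
S^*-1\leq\E(\max_iX_i-\overline X)\leq nG(z^0)\leq3n\Delta/b,
\]
and we are done if $b\geq3n$. Otherwise $\beta_i\leq4n$ for all $i$, because $\Delta\leq n$.

Cut the ranks into consecutive blocks of length $m$, the last one possibly shorter. For one block, list the tags $(i,y,\rho)$ with $\rho$ in the block and $\beta_iy/Q\geq b/n$, in decreasing order of $\beta_iy$. This list has width at most $m$. Statements i) and ii), with~\eqref{eq:err}, give
\begin{equation}\label{eq:block}
\E\max_{i:\ \rho_i(X)\text{ in the block}}(\beta_iX_i-b\overline X)_+\leq2\Delta+4n\eta.
\end{equation}

Let $h=\lceil\sqrt{n/m}\,\rceil$. Split a capped $z$ as $z'+z''$, where $z'$ consists of the shares of agents with rank at most $hm$. By ii) and~\eqref{eq:block},
\[
bG(z')\leq\Delta+h(2\Delta+4n\eta).
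\]
An agent of rank greater than $hm$ has $x_i-\overline x\leq\frac1{hm}\sum_j(x_j-\overline x)_+$. Therefore
\[
bG(z'')\leq\frac n{hm}\,bG(z^0)\leq3h\Delta.
\]
Hence $bG^*\leq(1+5h)\Delta+1$, and iii) gives $S^*\leq(4+10h)(1+\Delta)\leq24\sqrt{n/m}\,(1+\Delta)$.

If $m=n$, list all tags in decreasing order of $\beta_iy$. For every fair $\varphi$, statement i) and~\eqref{eq:err} yield
\[
S(\varphi)-1\leq\sum_i\beta_i\big(u_i(\varphi)-1/n\big)\leq\E\max_i\beta_iX_i-b\leq\Delta+4n\eta.
\]
As $4n\eta\leq1/n$, the second claim follows.
\end{proof}

\subsection{Nash welfare}

Here the manager uses the menu to find weights, and then takes one further step outside the menu. Let $H_n=1+\frac12+\dots+\frac1n$. An allocation is \emph{envy-free} if $\E(\varphi_i(X)X_i)\geq\E(\varphi_j(X)X_i)$ for all $i,j$; this implies Fair Share.

\begin{proposition}\label{pr:nash}
The moments of $\M_m$ determine an allocation with utilities $f_i\geq1/(2n)$ such that every allocation $\varphi$ satisfies
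\begin{equation}\label{eq:pf}
\frac1n\sum_i\frac{u_i(\varphi)}{f_i}\leq24+\Big(\frac{24H_n\,n}m\Big)^{1/3}.
\end{equation}
For $m=1$ it is enough to know $n$ moments. For $m=n$ the moments also determine an envy-free allocation whose Nash welfare is within a factor $1+1/n$ of the optimum.
\end{proposition}

The geometric mean is at most the arithmetic one, so~\eqref{eq:pf} bounds the ratio of Nash welfares.

\begin{proof}
Let $v$ be the utility vector of a mixture with the largest Nash welfare, and put $\beta_i=1/v_i$. The first-order condition reads $\sum_i\beta_iu_i(\varphi)\leq n$ for all $\varphi$ on the menu. The dictatorships give $\beta_i\leq n$.

Consider the allocation $\pi_i(x)=1/(H_n\rho_i(x))$. It satisfies $\pi_i(x)\geq x_i/(H_nx_N)$ for $x\neq0$. Draw $m$ agents independently from $\pi(x)$, and let $Y_1,\dots,Y_m$ be their values $\beta_ix_i$. The law of the ranks drawn does not depend on $x$, and each set of at most $m$ ranks defines a list of width at most $m$. So by~\eqref{eq:err},
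\[
\E\max_jY_j\leq n+n\eta\leq2n.
\]
If $m=1$, this already holds for the menu made of $\pi$ and the dictatorships, which needs only the $n$ moments $u_i(\pi)$.

For $x\neq0$ let $P=P(x)>0$ be the unique solution of $P=m\sum_i\pi_i(x)(\beta_ix_i-P)_+$. Define the allocation
\[
\psi_i(x)=m\,\pi_i(x)\,(\beta_ix_i-P)_+/P,
\]
and put $P(0)=0$ and $\psi_i(0)=1/n$. The manager selects the average of $\psi$ and the mixture. Thus $f_i=(v_i+u_i(\psi))/2\geq1/(2n)$.

We bound $P$ as in threshold proofs of prophet inequalities. Fix $x$ and let $q$ be the probability that $Y_1>P$. If $q\geq1/m$, then $\max_jY_j>P$ with probability at least $1-1/e$. Otherwise the expected maximum is at least $m\,\E(Y_1-P)_+(1-q)^{m-1}\geq P/e$. Averaging over $x$ gives $\E P(X)\leq2en\leq6n$.

Given $\varphi$, let $a_i=\E(\varphi_i(X)P(X))$ and $d_i=\E(\varphi_i(X)X_N)$. Then $\overline a\leq6$ and $\overline d=1$. With $z_i=\varphi_i1_{\{\beta_ix_i>2P\}}$ we have
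\[
u_i(\varphi)\leq u_i(z)+2v_ia_i\leq u_i(z)+4f_ia_i.
\]
Where $z_i>0$ we have $\psi_ix_i\geq mx_i^3/(2H_nv_ix_NP)$. H\"older's inequality therefore gives
\[
u_i(z)^3\leq\E\Big(\frac{z_iX_i^3}{X_NP}\Big)a_id_i\leq\frac{2H_n}m\,v_iu_i(\psi)\,a_id_i\leq\frac{4H_n\,n}m\,f_i^3a_id_i,
\]
where we used $v_iu_i(\psi)\leq f_i^2\leq2nf_i^3$. The average of $(a_id_i)^{1/3}$ is at most $(\overline a\,\overline d)^{1/3}\leq6^{1/3}$, and~\eqref{eq:pf} follows.

If $m=n$, the list of all tags gives $\sum_i\beta_iu_i(\varphi)\leq n(1+\eta)$ for every allocation $\varphi$. So the mixture itself is within a factor $1+\eta$ of the optimum. Regard its $n$ bundles as $n$ divisible goods, whose values to all agents are known, and redistribute them to maximize Nash welfare. The result is competitive with equal incomes \citep{EG}, hence envy-free, and Nash welfare does not decrease.
\end{proof}

\section{Bads: The best fair mixture}\label{sec:bads}

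The argument for a bad is shorter. If the optimal cost is high, Equal Split is adequate. If it is low, few Fair Share constraints matter, and a narrow list can take care of them.

\begin{proposition}\label{pr:bad}
For a bad, the best fair mixture of $\M_m$ has Competitive Ratio at most $(n+1)/m$.
\end{proposition}

\begin{proof}
Let $V\leq1$ be its social cost. Serving the agent of rank $n$ minimizes the social cost. If this allocation is fair, then $V=S^*$. So we may assume that it is not, and then $S^*>1/n$.

By duality there is $\beta\in[1,\infty)^N$ such that
\begin{equation}\label{eq:baddual}
V\leq\sum_i\beta_iu_i(\varphi)-\frac1n\sum_i(\beta_i-1)\qquad\text{for all }\varphi\in\M_m.
\end{equation}
The dictatorships and $V\geq0$ give $\overline\beta\leq\min_j\beta_j+1$, so $\beta_i\leq\min_j\beta_j+n$. Let $b$ be the $m$th largest coordinate of $\beta$, and put $\beta_i'=\max\{\beta_i,b\}\leq(n+1)b$.

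Fewer than $m$ agents have $\beta_i>b$, and the others all have $\beta_i'=b$. So $\beta_i'x_i$ is minimized either by one of the former or by one of the $m$ agents of rank greater than $n-m$. List the corresponding tags in increasing order of $\beta_i'y$. The width is at most $2m$. By~\eqref{eq:err}, for every fair $\varphi$,
\begin{align*}
\sum_i\beta_iu_i(\widetilde\varphi^L)&\leq\E\min_i\beta_i'X_i+\frac b{n^2}\leq\sum_i\beta'_iu_i(\varphi)+\frac b{n^2}\\
&\leq bS(\varphi)+\frac1n\sum_i(\beta_i-b)_++\frac b{n^2}.
\end{align*}
Put $s=(1+1/n)S^*\geq S^*+1/n^2$. Since $\sum_i(\min\{\beta_i,b\}-1)\geq m(b-1)$, inequality~\eqref{eq:baddual} gives
\[
V\leq bs-(b-1)m/n.
\]
If $s\leq m/n$, then $V\leq s$. Otherwise $V\leq1<ns/m$. In both cases $V\leq(n+1)S^*/m$.
\end{proof}

\section{Worst-case performances}\label{sec:worst}

\begin{theorem}\label{th:main}
Let $K\geq n\geq2$ and put $n_K=n/\log^2K$. Then:
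\begin{enumerate}
\item[i)] $c\,n_K^{1/2}\leq CR_n^{good}(K)\leq C\big(1+n_K^{1/2}\log^3n\big)$.
\item[ii)] $c\,n_K\leq CR_n^{bad}(K)\leq C\big(1+n_K\log^6n\big)$.
\item[iii)] $c\,n_K^{1/3}/\log n\leq CR_n^{Nash}(K)\leq C\big(1+n_K^{1/3}\log^3n\big)$.
\item[iv)] If $\log K\geq C\sqrt n\log^3n$, all three ratios are at most $1+1/n$. For Nash welfare this bound is met by an envy-free rule.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the upper bounds]
Take the largest $m\leq n$ with $C\sqrt m\log^3n\leq\log K$, and apply Propositions~\ref{pr:good}, \ref{pr:nash}, and~\ref{pr:bad}. Either $m=n$, which gives iv), or $n/m=O(n_K\log^6n)$. If there is no such $m$, then $\log K=O(\log^3n)$. In that case iii) follows from Proposition~\ref{pr:nash} with $n$ moments. For i) and ii) use the Proportional rule of BMS, which is fair, needs no moments, and has ratio $(\sqrt n+1)/2$ for a good and $n$ for a bad.
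\end{proof}

The lower bounds are Propositions~\ref{pr:low} and~\ref{pr:lownash} below.

\subsection{Concealing a random set from its moments}

Let $T$ be a finite set, and let $D\geq|T|$ and $b_0,b_1\geq4$ be integers. Form a new set $T'$ of $D$ \emph{columns}, each with $b_0+b_1|T|$ elements. A \emph{key} labels $T'$ so that each column has $b_0$ blank elements and $b_1$ elements with label $a$ for every $a\in T$. A random key labels the columns independently and uniformly.

\begin{definition}
Given a key, the \emph{encoding} of $Z\subseteq T$ is the following random subset of $T'$. Assign distinct, uniformly random columns to the members of $Z$. From the column of $a\in Z$ take a uniformly random element with label $a$. From each other column take a uniformly random blank.
\end{definition}

Encoding $r$ times with independent keys $\kappa=(\kappa_1,\dots,\kappa_r)$ produces sets $T_0,T_1,\dots,T_r$. It turns a distribution $\nu$ on subsets of $T_0$ into a distribution $\mathrm{Enc}_\kappa(\nu)$ on subsets of $T_r$. The next lemma, proved in Appendix~\ref{app:hide}, says that a small contamination of $\mathrm{Enc}_\kappa(\nu)$ erases all trace of $\nu$ from the answers.

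\begin{lemma}\label{lm:hide}
Fix a procedure that asks, in each of $r$ rounds, for the expectations of $K'$ functions of a random subset of $T_r$. Let $0<\eps<1$, let $d=rK'+1$, and let $k$ be an integer with $2^k\geq16rd(2d)^r/\eps$. Suppose that the $t$th encoding has at least $100rk^2|T_{t-1}|/\eps$ columns.

Then there is a sequence of answers $\mathbf a(\kappa)$, depending only on the keys, with the following property. For every $\nu$, with probability at least $3/4$ over $\kappa$, some distribution $\nu'\geq(1-\eps)\mathrm{Enc}_\kappa(\nu)$ yields exactly the answers $\mathbf a(\kappa)$.
\end{lemma}

In each prior below, half of the objects are \emph{group objects}, generated from a set $Z\sim\nu'$. Let $a_i$ be their contribution to $\E X_i$. The other half are \emph{fillers}, which contribute $1-a_i$ and whose law depends only on the numbers $a_i$. A moment of such a prior is determined by one expectation under $\nu'$ and by the probabilities $\nu'(i\in Z)$. So an $(r,K)$-rule is simulated by a procedure with $K'=K+n$. When $r\leq n\leq K$ and $1/\eps\leq n$, we can fix $k=O(r\log K)$ independently of $\eps$.

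\subsection{Lower bounds under Fair Share}

\begin{proposition}\label{pr:low}
Let $K\geq n$ and $\gamma=2^{r+1}-2$. Then
\[
CR_n^{good}(r,K)\geq\frac{n^{1/\gamma}}{Cr^2\log K},\qquad CR_n^{bad}(r,K)\geq\frac n{(Cr^2\log K)^\gamma}.
\]
\end{proposition}

\begin{proof}
Ratios are at least $1$, so we may assume $r\leq n$. Fix a fair rule. For an integer $h$ with $16\leq h\leq n$, put $\eps=1/h$. Start from $T_0=\{1\}$ and encode with $b_0=4$, $b_1=4rh$, and $100rk^2h|T_{t-1}|$ columns. Then $|T_t|\leq(30rkh)^2|T_{t-1}|^2$, so $M=|T_r|$ satisfies
\[
h^2\leq M\leq(30rkh)^\gamma.
\]
Let $A_0=T_0$, and let $A_t$ be the set of elements of $T_t$ with label in $A_{t-1}$. Then $A=A_r$ has at least $(1-\frac1{rh})^rM\geq(1-\eps)M$ elements. The encoding of $\varnothing$ avoids $A$. The encoding of $\{1\}$ meets $A$ in a single, uniformly distributed element. By Lemma~\ref{lm:hide}, for some keys there are distributions $\nu^0,\nu^1$ that yield the same answers and satisfy
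\begin{equation}\label{eq:pair}
\nu^0(Z\cap A\neq\varnothing)\leq\eps,\qquad\nu^1(Z\cap A=\{i\})\geq\frac{1-\eps}M\quad\text{for all }i\in A.
\end{equation}

\smallskip\noindent\textit{Proof for a good.} Take the largest $h$ with $(30rkh)^\gamma\leq n/2$. If $h<16$ there is nothing to prove. The agents comprise $q=\lfloor n/(2M)\rfloor$ copies of $T_r$, so that $n/4\leq qM\leq n/2$, together with $h$ single-minded agents. The remaining agents are \emph{outsiders}. Call the copies of the elements of $A$ \emph{owners}.

For a group object, choose a copy uniformly and draw $Z$. The members of $Z$ in that copy have utility $1$ and everyone else has $0$. Thus $a_i\leq1/2$. For a filler, one uniformly chosen single-minded agent has utility $2h$, the other single-minded agents have $0$, and every other agent has $2(1-a_i)$. Let $\mu^0,\mu^1$ be the priors obtained from $\nu^0,\nu^1$.

Under $\mu^1$, give each group object with a single owner to that owner. By~\eqref{eq:pair} he gets utility at least $(1-\eps)/n$. Of each filler, give $2\eps/n$ to each owner, $2/n$ to each other member of a copy, and $1/n$ to each outsider. These agents now have their Fair Share, and at most $2\eps+3/4\leq7/8$ of the filler is used. Give the rest to the interested single-minded agent. This allocation is fair, so $S^*\geq h/8$.

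The rule selects the same allocation under both priors, and their fillers have the same law. There are at least $n-h-\eps n/2$ owners and outsiders. Under $\mu^0$ they derive a total utility of at most $\eps/2$ from group objects. An expected share $w$ of a filler is worth at most $w$ to them. So Fair Share forces their total expected share of a filler to be at least $1-h/n-\eps\geq1-2\eps$.

Under $\mu^1$, the single-minded agents therefore get a total utility of at most $2\eps h=2$. The others get at most $3/2$. The ratio is at least $h/28$.

\smallskip\noindent\textit{Proof for a bad.} Take $h=16$. We may assume $n\geq4M$. The agents comprise $T_r$, another $\lceil9M/8\rceil$ \emph{reserves}, and outsiders. A group object costs $\theta=4M/n$ to the members of $Z$ and to the reserves; we say that they take it \emph{cheaply}. It costs $1$ to everyone else. A filler costs $2n(1-a_i)$ to one uniformly chosen agent $i$ and nothing to the others. Fair Share allows each agent to take cheaply at most a fraction $1/(2M)$ of the group objects.

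Consider the prior built from $\nu=(\nu^0+\nu^1)/2$, which yields the same answers as $\nu^0$ and $\nu^1$. By~\eqref{eq:pair}, each agent in $A$ can take cheaply a fraction $(1-\eps)/(2M)$ of the group objects. This covers at least $(1-\eps)^2/2\geq7/16$ of them, and the reserves can take the rest. Fillers can be allocated at no cost. So $S^*\leq\theta/2=2M/n$.

Now consider the allocation selected by the rule. The agents in $A$ take cheaply at most $1/2$ of the group objects under $\nu^1$, by Fair Share, and at most $\eps$ under $\nu^0$, by~\eqref{eq:pair}. Under $\nu$, the fractions taken cheaply by $A$, by $T_r\setminus A$, and by the reserves thus sum to at most
\[
\Big(\frac14+\frac\eps2\Big)+\frac\eps2+\Big(\frac9{16}+\frac1{2M}\Big)\leq\frac{15}{16}.
\]
The social cost is at least $1/32$, and the ratio is at least $n/(64M)$.
\end{proof}

\subsection{A lower bound for Nash welfare}

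In the priors above, the manager cannot verify that an efficient allocation is fair. In the next ones she cannot find it at all.

\begin{proposition}\label{pr:lownash}
For $K\geq n$ we have $CR_n^{Nash}(K)\geq c\,n_K^{1/3}/\log n$.
\end{proposition}

\begin{proof}
Let $\ell=\lceil\log n\rceil$, and let $h$ be the largest integer with $800k^2\ell^3h^3\leq n$. We show that the ratio is at least $ch$, and may assume $h\geq2$ and $\ell\geq6$. Put $\eps=1/h$ and take $|T_0|=\ell h$. For a set $R\subset T_0$ of size $h$, let $\nu_R$ be the law of $R\cup\{a\}$, with $a$ uniform in $T_0\setminus R$. Encode once, with $b_0=4h$, $b_1=4$, and $100k^2\ell h^2$ columns. Then $|T_1|\leq n/\ell$.

The agents comprise $q=\lfloor n/|T_1|\rfloor$ copies of $T_1$ and fewer than $n/\ell$ outsiders. An \emph{owner} is an agent with label in $T_0\setminus R$. The fraction $p$ of owners is at least $1-3/\ell\geq1/2$.

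For a group object, choose a copy uniformly and draw $Z$ from the distribution $\nu_R'$ of Lemma~\ref{lm:hide}. The members of $Z$ in that copy have utility $qh$ and everyone else has $0$. Each element belongs to $Z$ with probability at most $1/(4h)+\eps$, so $a_i\leq1$. The filler has utilities $2(1-a_i)$. The group objects yield a total utility of at most $W=qh/2$, and the filler at most $1$.

Fix a key for which at least $3/4$ of the sets $R$ admit such a $\nu'_R$. The rule selects one allocation $\varphi$ for all these sets. Suppose that $R$ is uniformly random. Given $R\cup\{a\}$ and its encoding, $a$ is uniform among $h+1$ candidates. So under $\mathrm{Enc}_\kappa(\nu_R)$ the owner in $Z$ receives from $\varphi$, on average over $R$, a share of at most $1/(h+1)$. By Markov's inequality his expected share is at most $2/h$ for at least half of the sets $R$. Fix one of them that admits $\nu'_R$.

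Under $\varphi$ the owners get a total utility of at most $W(2/h+\eps)+1\leq5W/h$. Their average utility is thus at most $10W/(hn)$, and no other agent gets more than $1$.

For comparison, give each group object with a single owner to that owner, and average this allocation with Equal Split. Each owner gets at least $W/(4n)$ and everyone gets at least $1/(2n)$. The ratio of Nash welfares is therefore at least
\[
\Big(\frac h{40}\Big)^p\Big(\frac1{2n}\Big)^{1-p}\geq\frac h{40}\,n^{-6/\ell}\geq\frac h{2560}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{th:main}. In all three constructions, the joint law of any $j$ agents is determined by the probabilities $\nu'(J\subseteq Z)$ with $|J|\leq j$. Hence the lower bounds, with $K=(n+1)^j$, also bind a manager who knows the entire joint distribution of every group of $j$ agents.

\section{Extension: Several rounds}\label{sec:rounds}

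Suppose that the manager may look at her moments before ordering new ones. Goods and bads then behave very differently.

\begin{theorem}\label{th:rounds}
Let $r\geq1$, $K\geq Cn^2\log^2n$, and $\gamma=2^{r+1}-2$. Then
\[
\frac{n^{1/\gamma}}{Cr^2\log K}\leq CR_n^{good}(r,K)\leq Cr\,n^{1/(2r)}\log^3n,\qquad CR_n^{bad}(r,K)\geq\frac n{(Cr^2\log K)^\gamma}.
\]
\end{theorem}

The lower bounds are Proposition~\ref{pr:low}. The rule behind the upper bound repeatedly sets aside the agents who are easy to serve; see Appendix~\ref{app:rounds}.

For a good, $\lceil\log n\rceil$ rounds of polynomially many moments give the ratio $O(\log^4n)$. In a single round this would take $2^{n^{1/2-o(1)}}$ moments. For a bad, $\frac12\log\log n$ rounds of polynomially many moments still leave the ratio at $n^{1-o(1)}$.

\section{Conclusion}

BMS observed that the means are almost as useful as the whole prior if performance is measured against the unconstrained optimum. The best fair allocation for the true prior is a more demanding benchmark, and against it the means are far from sufficient. Yet they remain almost as useful as any polynomial collection of moments. The value of further moments grows only with the logarithm of their number.

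Two gaps remain. The bounds of Theorem~\ref{th:main} differ by powers of $\log n$. And for $r\geq2$ rounds, Theorem~\ref{th:rounds} does not determine the exponent of $n$ for a good.

\appendix

\section{Proof of Lemma~\ref{lm:hide}}\label{app:hide}

For a signed measure $\sigma$ we write $\sigma(f)$ for the integral of $f$, and $\|\sigma\|$ for the total mass of $|\sigma|$. Put $\delta=\eps/(2r)$. Steps~1 and~2 concern a single encoding, of a set $T$, with $D\geq50k^2|T|/\delta$ columns.

\smallskip\noindent\textit{Step 1: Matching all marginals on $k$ columns.}
A \emph{pattern} assigns to each column either a label from $T$ or the blank. For $j\in\mathbb Z_+^T$ with $\sum_aj_a\leq D$, let $U_j$ be the uniform distribution on patterns in which each label $a$ occurs exactly $j_a$ times. We write $U_Z$ when $j$ is the indicator vector of $Z$. Two signed measures on patterns are \emph{equivalent} if they agree on every function of at most $k$ columns. For such a function $g$, the number $U_j(g)$ is a polynomial in $j$ of degree at most $k$, by the formula for sampling without replacement.

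Let $p$ be a univariate polynomial of degree at most $k$, with $|p|\leq1$ on $\{0,\dots,\ell\}$, where $\ell\geq2k^2$. Markov's inequality for polynomials states that $\max|p'|\leq(2k^2/\ell)\max|p|$, with maxima over $[0,\ell]$. Also $\max|p|\leq1+\frac12\max|p'|$. Hence $\max|p|\leq2$ and $|p(1)-p(0)|\leq4k^2/\ell$. By the Hahn--Banach theorem there are weights $w_0,\dots,w_\ell$ such that
\begin{equation}\label{eq:w}
\sum_i|w_i|\leq\frac{4k^2}\ell,\qquad p(1)-p(0)=\sum_iw_ip(i)\quad\text{whenever }\deg p\leq k.
\end{equation}

For nonempty $J\subseteq T$, apply~\eqref{eq:w} in each variable $j_a$, $a\in J$, with $\ell=\lfloor D/|J|\rfloor$. This shows that the mixed difference $\sum_{I\subseteq J}(-1)^{|J\setminus I|}U_I$ is equivalent to a signed measure $R_J$ with $\|R_J\|\leq(8k^2|J|/D)^{|J|}$. Each $R_J$ has total mass zero. By M\"obius inversion, $U_Z$ is equivalent to $U_\varnothing+\sum_{\varnothing\neq J\subseteq Z}R_J$. Define
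\[
\Xi=\sum_{J\neq\varnothing}|R_J|,\qquad\Xi_Z=\Xi-\sum_{\varnothing\neq J\subseteq Z}R_J\geq0.
\]
Since $\binom{|T|}s\leq(e|T|/s)^s$, we have $\|\Xi\|\leq\sum_{s\geq1}(8ek^2|T|/D)^s\leq\delta$. Therefore the probability distributions
\[
\sigma_Z=(U_Z+\Xi_Z)/(1+\|\Xi\|),\qquad Z\subseteq T,
\]
are all equivalent, and $\sigma_Z\geq U_Z/(1+\delta)$.

\smallskip\noindent\textit{Step 2: From marginals to arbitrary functions.}
Given a key, a pattern $\tau$ generates a random subset of $T'$: from each column take a uniform element with the prescribed label. Patterns drawn from $U_Z$ generate the encoding of $Z$. Let $F(Z)$ be the law generated by patterns drawn from $\sigma_Z$. We claim that for every fixed $f$ with $|f|\leq1$,
\begin{equation}\label{eq:one}
\E_{\mathrm{key}}\big|F(Z)(f)-F(\varnothing)(f)\big|\leq2^{-k}.
\end{equation}

Regard $f$ as a function on the product of the columns, with the uniform measure. Take its orthogonal decomposition $f=\sum_If_I$, where $f_I$ depends only on the columns in $I$ and has mean zero in each of them. Let $h_{\tau,I}$ be the expectation of $f_I$ given the pattern $\tau$, viewed as a function of the key. It depends on $\tau$ only through the columns in $I$. So the terms with $|I|\leq k$ cancel in~\eqref{eq:one}, by Step~1.

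Consider a function $g$ of mean zero on one column. Its average over the elements with a given label is the average of at least four draws without replacement. As a function of the key, this average has mean zero and $L^2$ norm at most $\|g\|_2/2$. Take tensor products over the independent columns. For fixed $\tau$, the functions $h_{\tau,I}$ are then orthogonal, and $\|h_{\tau,I}\|_2\leq2^{-|I|}\|f_I\|_2$. Thus $\|\sum_{|I|>k}h_{\tau,I}\|_2\leq2^{-k-1}$. As $\|\sigma_Z-\sigma_\varnothing\|\leq2$, we obtain~\eqref{eq:one}.

\smallskip\noindent\textit{Step 3: Several encodings.}
Let $F_1,\dots,F_r$ be the kernels of Step~2 for the $r$ encodings. For $1\leq t\leq r$, let $\lambda_t$ be the law obtained by applying $F_{r-t+1},\dots,F_r$ in turn to the empty set. It depends only on the last $t$ keys. Let $\lambda_{r+1}$ be obtained by applying all the kernels to $\nu$. Then $\lambda_{r+1}\geq(1+\delta)^{-r}\mathrm{Enc}_\kappa(\nu)$.

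If $|f|\leq1$ and the choice of $f$ depends only on the last $t-1$ keys, then
\begin{equation}\label{eq:hybrid}
\E_\kappa|\lambda_{t+1}(f)-\lambda_t(f)|\leq2^{-k}.
\end{equation}
Indeed, fix all keys except $\kappa_{r-t+1}$, and pull $f$ back through the last $t-1$ kernels. The resulting function and the input to $F_{r-t+1}$ do not depend on $\kappa_{r-t+1}$, so~\eqref{eq:one} applies.

\smallskip\noindent\textit{Step 4: Exact answers.}
We define signed measures $\alpha_t$ inductively, and answer round $t$ according to $\alpha_t/\alpha_t(1)$. If the answers are inconsistent with every distribution, let the procedure continue in any fixed way.

Let $V_t$ be the span of the constant $1$ and the functions asked in rounds $1,\dots,t$. Its dimension is at most $d$. There are a basis $(g_a)$ of $V_t$ and sets $(Z_a)$ such that $|g_a|\leq1$, $g_a(Z_a)=1$, and $g_a(Z_b)=0$ for $b\neq a$. This is Auerbach's construction: choose the sets to maximize the absolute determinant of an evaluation matrix, and apply Cramer's rule. Let $\pi_t$ be the counting measure on these sets, and write $[Z]$ for the unit mass at $Z$.

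Put $s_t=\frac\eps2(2d)^{-t}$ for $t\leq r$, and read $s_{r+1}\pi_{r+1}$ as zero. Start from $\alpha_1=\lambda_1+s_1\pi_1$. Once round $t$ has been answered, $\pi_{t+1}$ is determined. Using the basis of $V_t$, define
\[
\zeta=\lambda_{t+1}+s_{t+1}\pi_{t+1}-\lambda_t,\qquad\alpha_{t+1}=\alpha_t+\zeta-\sum_a\zeta(g_a)\,[Z_a].
\]
Then $\alpha_{t+1}$ and $\alpha_t$ agree on $V_t$. In particular all of them have mass $\alpha_1(1)\in[1,1+\eps/4]$. By induction, for $t\leq r$ the space $V_t$ depends only on the last $t-1$ keys, and $\alpha_t$ only on the last $t$ keys. Neither depends on $\nu$. This defines $\mathbf a(\kappa)$.

By~\eqref{eq:hybrid} and a union bound, with probability at least $1-2rd\,2^{-k}/s_r\geq3/4$ we have $|\lambda_{t+1}(g_a)-\lambda_t(g_a)|\leq s_t/2$ for all $t\leq r$ and all basis functions of $V_t$. In that event $|\zeta(g_a)|\leq s_t$ at step $t$. So $\alpha_t\geq\lambda_t+s_t\pi_t$ implies the same inequality for $t+1$. It follows that $\nu'=\alpha_{r+1}/\alpha_1(1)$ is a probability distribution that yields $\mathbf a(\kappa)$, and
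\[
\nu'\geq\frac{\mathrm{Enc}_\kappa(\nu)}{(1+\eps/4)(1+\delta)^r}\geq(1-\eps)\,\mathrm{Enc}_\kappa(\nu).
\]
This completes the proof.\qed

\section{Proof of the upper bound in Theorem~\ref{th:rounds}}\label{app:rounds}

By Lemma~\ref{lm:dual}, it is enough to find a capped partial allocation with a large gain. Put $\theta=n^{-1/(2r)}$ and $\ell=\lceil\log n\rceil+1$.

\smallskip\noindent\textit{Step 1: The rule.}
For each integer $l$ with $|l|\leq\ell$, define
\[
Z(x)=\{i:\ 2^l\overline x<x_i-\overline x\leq2^{l+1}\overline x\},\qquad\omega(x)=(1+2^l)\overline x,\qquad g=\frac{2^l}{1+2^l}.
\]
For $i\in Z(x)$ we have $\omega<x_i\leq2\omega$ and $g\omega<x_i-\overline x\leq2g\omega$. Measure events by $\Lambda(\cdot)=n\E(\omega(X)1_{\{\cdot\}})$, so that $\Lambda(i\in Z)\leq n$. The manager runs the following process for all values of $l$ in parallel.

Let $P_1=N$. In round $t$, for each $s\in\{1,2,4,\dots\}$ with $s\leq n$, let $E_{t,s}$ be the event $s\leq|Z\cap P_t|<2s$. The \emph{test} $(t,s)$ is the partial allocation $z$ that, on this event, gives $1/(2s)$ to each member of $Z\cap P_t$. The manager asks for all the moments $\E(z_i(X)X_j)$. They reveal each agent's \emph{load} $\int z_i\,d\Lambda$. She keeps in $P_{t+1}$ those agents of $P_t$ whose loads in all tests of this round are at most $\theta$.

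The \emph{value} of a test is the sum over agents of $\min\{\text{load},1\}$. Let $V$ be the largest value of a test for the given $l$. Divide each agent's shares in a test by $2\max\{\text{load},1\}$. The result is capped, and for the best test its gain is at least $gV/(2n)$.

The menu consists of the completions of all these rescaled tests, the dictatorships, and the threshold allocations. It takes $O(n^2\log^2n)$ moments per round. The rule selects its best fair mixture.

\smallskip\noindent\textit{Step 2: Bounding the gain for one value of $l$.}
Each test removes at most $V/\theta$ agents, so $|N\setminus P_{r+1}|\leq r\ell V/\theta$. We claim that
\begin{equation}\label{eq:peel}
\Lambda(Z\cap P_{r+1}\neq\varnothing)\leq4r\ell^2V/\theta.
\end{equation}
Write $n_t=|Z\cap P_t|$. Since $\theta^{2r-1}n=1/\theta$, every $Z$ that meets $P_{r+1}$ falls under one of three cases.

\emph{Case 1: $n_1\geq\theta n$.} Then $E_{1,s}$ holds for some $s>\theta n/2$. In that test all loads are at most $n/(2s)<1/\theta$, so they sum to at most $V/\theta$. They also sum to at least $\Lambda(E_{1,s})/2$. This case has measure at most $2\ell V/\theta$.

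\emph{Case 2: $n_{t+1}\geq\theta^2n_t$ for some $t<r$.} Then $E=E_{t,s}\cap E_{t+1,s'}$ holds for some $s,s'$ with $2s'>\theta^2s$. Each $i\in P_{t+1}$ has $\Lambda(E_{t,s},\,i\in Z)\leq2s\theta$. So the part of his load in test $(t+1,s')$ that comes from $E$ is at most $2/\theta$. These parts sum to at most $2V/\theta$ and to at least $\Lambda(E)/2$. This case has measure at most $4(r-1)\ell^2V/\theta$.

\emph{Case 3: $n_r\leq1/\theta$.} Then $E_{r,s}$ holds for some $s\leq1/\theta$. The loads of the agents in $P_{r+1}$ in that test are at most $\theta\leq1$, so they sum to at most $V$. Hence $\Lambda(E_{r,s},\,Z\cap P_{r+1}\neq\varnothing)\leq2sV$. This case has measure at most $2\ell V/\theta$.

This proves~\eqref{eq:peel}. Now let $z$ be any capped partial allocation. Each agent satisfies $\int z_i1_{\{i\in Z\}}\,d\Lambda\leq1$. So the shares given to members of $Z$ contribute to $G(z)$ at most
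\[
\frac{2g}n\Big(|N\setminus P_{r+1}|+\Lambda(Z\cap P_{r+1}\neq\varnothing)\Big)\leq\frac{20r\ell^2}\theta\cdot\frac{gV}{2n}.
\]

\smallskip\noindent\textit{Step 3: Conclusion.}
Let $G_0$ be the largest gain of a rescaled test. Agents who belong to $Z(x)$ for no $l$ have $x_i-\overline x\leq\overline x/n$, and contribute at most $1/n$ to $G(z)$. Summing over $l$ gives $G^*\leq1/n+\alpha G_0$, where $\alpha=20r\ell^2(2\ell+1)/\theta$. By Lemma~\ref{lm:dual}, $bG_0\leq3\Delta$, and hence
\[
S^*\leq1+2\Delta+\min\{2b,n\}\,G^*\leq2+(2+6\alpha)\Delta.
\]
The Competitive Ratio is at most $2+6\alpha=O\big(r\,n^{1/(2r)}\log^3n\big)$.\qed

\end{document}
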